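# Finite-type invariants are stratified by braid index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birman and Trapp asked whether the value of a finite-type invariant on a closed $b$-braid can be computed from an actuality table using only chord diagrams of braid index at most $b$. They proved this for $b=3$. We prove it for every $b$, for knots and links, with arbitrary coefficients. For knot invariants of order at most $n$, we show that diagrams of braid index at most $\min(b,\lceil n/2\rceil+1)$ suffice, and that this bound is optimal for all $b\ge1$ and $n\ge2$. In particular, invariants of order at most $n$ are determined by their values on closed braids with $\lceil n/2\rceil+1$ strands. The previous bound was $n+1$.

## 1. Introduction

### Setting

Let $\mathcal K$ be the free abelian group on isotopy classes of oriented knots. A *singular knot* is a smooth immersion $f:S^1\to S^3$ whose only multiple points are finitely many double points with distinct tangent lines. Write $[f]\in\mathcal K$ for the signed sum of its resolutions. Let $\mathcal K_j$ be the subgroup generated by the classes of singular knots with $j$ double points. An invariant $v:\mathcal K\to G$, with $G$ any abelian group, has *order at most $n$* if $v(\mathcal K_{n+1})=0$.

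The *chord diagram* $D$ of $f$ records the pairs of points that $f$ identifies, and $|D|$ is its number of chords. Let $\mathcal A_j$ be the abelian group generated by diagrams with $j$ chords, modulo the four-term (4T) and one-term (1T) relations. We use the standard fact [BL, CDM] that $D\mapsto[f]$, for any $f$ with diagram $D$, defines a surjection

$$\mathcal A_j\longrightarrow \mathcal K_j/\mathcal K_{j+1}.\tag{1}$$

The *braid index* $b(D)$ is the least number of strands of a singular closed braid with diagram $D$ [BT, §3]. A *table* is a choice of a singular knot $K_D$ with diagram $D$ for every $D$. The values $v(K_D)$ form the actuality table of $v$. We call a table *minimal* if each $K_D$ is a closed braid with $b(D)$ strands. For example, one may take the "standard knots" that [BT] associates with minimal braidings.

### Previous results

Birman and Trapp [BT, §§1 and 4] asked whether finite-type invariants are *stratified by braid index*. That is, can one choose a table so that, for every knot $K$ of braid index $b$, the value $v(K)$ is determined by the entries $v(K_D)$ with $b(D)\le b$? To my knowledge, the best previous results are the following.

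- The answer is yes for $b=2$ (Trapp [T]) and for $b=3$ (Birman and Trapp [BT, Theorem 4.4]). The proof for $b=3$ uses the fact that the standard knot of a diagram is unique up to isotopy. As noted in [BT], this fails for higher braid index.
- Every diagram satisfies $b(D)\le |D|+1$, and this bound is attained [BT, Proposition 3.6 and Lemma 3.7].
- An invariant of order at most $n$ is determined by its values on knots of braid index at most $n+1$ (Stoimenow [S]).

### New results

**Main Theorem.** *Fix any minimal table. Let $b\ge1$ and $n\ge2$, and put*
$$m=\min\bigl(b,\ \lceil n/2\rceil+1\bigr).$$

*(a) For every knot $K$ of braid index at most $b$ there are integers $c_D$ such that*
$$v(K)=\sum_{|D|\le n,\ b(D)\le m}c_D\,v(K_D)$$
*for every invariant $v$ of order at most $n$ with values in any abelian group.*

*(b) For no pair $(b,n)$ can $m$ be replaced by $m-1$.*

This follows from three independent theorems. The first answers the question of Birman and Trapp. Let $\mathcal K_j^b$ be the subgroup generated by the classes of singular closed braids with $j$ double points and at most $b$ strands.

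**Theorem 1.** *For every minimal table and all $b\ge1$, $j\ge0$,*
$$\mathcal K_j^b=\bigl\langle\,[K_D]: |D|=j,\ b(D)\le b\,\bigr\rangle+\mathcal K_{j+1}^b .$$
*With the same definitions, this also holds for links with any fixed number of components.*

**Theorem 2.** *The abelian group $\mathcal A_n$ is generated by diagrams of braid index at most $\lceil n/2\rceil+1$.*

**Theorem 3.** *For each $d\ge1$ there is an integer-valued invariant $I_d$ of order at most $2d$ that vanishes on all knots of braid index at most $d$, but not on all knots of braid index $d+1$. For $d\ge2$, its reduction modulo $2$ has order at most $2d-1$ and is still nonzero on some knot of braid index $d+1$.*

**Corollary.** *Let $n\ge2$. Invariants of order at most $n$, with arbitrary coefficients, are determined by their values on knots of braid index at most $b$ if and only if $b\ge\lceil n/2\rceil+1$.*

The proof of Theorem 1 needs no uniqueness of braidings. We realize any two braidings of a diagram, up to a small perturbation, on a single singular link whose two braid axes form a Hopf link. Such pairs of axes are familiar from torus links and arc presentations [C].

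Theorem 2 starts from a spanning set of Chmutov and Duzhin [CD], and uses combed diagrams similar to those in [BT, §5]. Its bound resembles Ohyama's inequality [O] between braid index and crossing number, which we do not use. Theorem 3 is derived from the Morton–Franks–Williams inequality.

## 2. Two braid axes: proof of Theorem 1

Fix a closed oriented $1$-manifold $M$ and a chord diagram $D$ on it, given by $j$ disjoint pairs of points. A *braiding* of $D$ is a smooth orientation-preserving covering $\theta:M\to\mathbb R/2\pi\mathbb Z$ that takes equal values at the two ends of each chord. Let $E$ be the vector space of smooth functions $g:M\to\mathbb C$ that take equal values at the two ends of each chord. Define

$$F(\theta,g)=\frac{(e^{i\theta},\,g)}{\sqrt{1+|g|^2}}\ :\ M\longrightarrow S^3\subset\mathbb C^2 .$$

Call $(\theta,g)$ *regular* if $F(\theta,g)$ is a singular link whose double points are exactly those prescribed by $D$.

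The maps $F(\theta,g)$ with $(\theta,g)$ regular are precisely the singular closed braids about the axis $\{z_1=0\}$ with these double points. The number of strands is the degree of $\theta$.

**Lemma 2.1.** *Let $\theta$ be a braiding of degree at most $b$.*

1. *The regular pairs form a $C^1$-open set of pairs, and $[F(\theta,g)]$ is locally constant on this set.*
2. *The functions $g$ for which $(\theta,g)$ is regular are $C^1$-dense in $E$.*
3. *If $(\theta,g_0)$ and $(\theta,g_1)$ are regular, then $[F(\theta,g_0)]-[F(\theta,g_1)]\in\mathcal K^b_{j+1}$.*

*Proof.* (1) Two short arcs through a point, with distinct tangent lines, meet only at that point. This persists under $C^1$-small perturbations that keep a common point. Away from the double points, being an embedding is an open condition. So regularity is open. Nearby regular pairs are joined by a straight path of regular pairs, and hence have isotopic resolutions.

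(2) The set
$$N=\{(x,y)\in M^2: x\ne y,\ \theta(x)=\theta(y)\}$$
is a closed $1$-manifold containing the chords. Put $\delta_g(x,y)=g(x)-g(y)$. The pair $(\theta,g)$ is regular exactly when neither of the following occurs:

- (α) the derivative of $\delta_g$ along $N$ vanishes at a chord;
- (β) $\delta_g$ vanishes at a point of $N$ that is not a chord.

The values and derivatives of $g\in E$ at finitely many points can be prescribed freely, subject only to equality of values on chords. Hence, at a given point of $N$, each of (α) and (β) is a nontrivial complex-linear condition on $g$, of real codimension two. There are finitely many conditions (α) and a one-parameter family of conditions (β). By parametric transversality, a generic $g$ satisfies none of them.

(3) Join $g_0$ to $g_1$ by a generic path $g_t$ in $E$. By the same count, (α) never occurs along the path. Nor does (β) occur at any of the finitely many $(x,y)$ for which $x$ or $y$ is a chord end. Moreover, away from the chords, the map
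$$(t,x,y)\mapsto\delta_{g_t}(x,y)$$
is transverse to $0$.

Since (α) never occurs, the zeros of this map do not accumulate at the chords, so there are finitely many. After a further small perturbation, different unordered pairs $\{x,y\}$ give zeros at different times.

At such a zero, transversality says that the derivatives along $N$ and along $t$ are independent over $\mathbb R$. Thus $F(\theta,g_t)$ is a singular closed braid with exactly one extra double point, and the path performs a crossing change there. The class changes by $\pm[F(\theta,g_t)]\in\mathcal K^b_{j+1}$. Between these times it is constant by (1). ∎

**Proposition 2.2.** *Let $f_0$ and $f_1$ be singular closed braids, each with at most $b$ strands, that have the same chord diagram with $j$ chords. Then $[f_0]-[f_1]\in\mathcal K^b_{j+1}$.*

*Proof.* After reparametrizing, write $f_0=F(\theta,g_0)$ and $f_1=F(\varphi,g_1)$, where $\theta$ and $\varphi$ are braidings of the same diagram on $M$.

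The function $e^{i\varphi}$ belongs to $E$. By Lemma 2.1(2), there is a function $g\in E$ arbitrarily $C^1$-close to $e^{i\varphi}$ such that $(\theta,g)$ is regular. Write $g=\rho e^{i\psi}$ with $\rho>0$.

Then $\psi$ is $C^1$-close to $\varphi$ and takes equal values at the ends of each chord. So $\psi$ is a braiding of the same degree as $\varphi$. By Lemma 2.1(1), the pair $(\psi,g_1)$ is regular and $[F(\psi,g_1)]=[f_1]$.

The map $(z_1,z_2)\mapsto(z_2,z_1)$ lies in the connected group $U(2)$, so it is isotopic to the identity of $S^3$. It carries $F(\theta,\rho e^{i\psi})$ to $F(\psi,\rho^{-1}e^{i\theta})$. In particular, the pair $(\psi,\rho^{-1}e^{i\theta})$ is regular.

Apply Lemma 2.1(3), first to $\theta$ and then to $\psi$. Modulo $\mathcal K^b_{j+1}$ we obtain
$$[f_0]\equiv[F(\theta,\rho e^{i\psi})]=[F(\psi,\rho^{-1}e^{i\theta})]\equiv[F(\psi,g_1)]=[f_1].\qquad∎$$

*Proof of Theorem 1.* Let $f$ be a singular closed braid with at most $b$ strands and diagram $D$, where $|D|=j$. Then $b(D)\le b$, so $K_D$ also has at most $b$ strands. Proposition 2.2 gives $[f]-[K_D]\in\mathcal K^b_{j+1}$. This proves one inclusion. The other holds because resolving a double point of a closed braid gives closed braids with the same number of strands. ∎

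## 3. Halving the braid index: proof of Theorem 2

### 3.1. Diagrams as words

We write a chord diagram on the circle as a cyclic word in which every letter occurs twice. A *string diagram* is a list $T=(w_0,\dots,w_k)$ of nonempty linear words in which every letter occurs twice in total. The names of the letters are immaterial.

For both kinds of diagram, the relations read as follows.

- **1T.** A diagram containing two adjacent equal letters is zero.
- **4T.** Let one occurrence of a letter $x$ occupy in turn the four positions immediately before and after the two occurrences of another letter $y$, with everything else fixed. The sum of the two "before" diagrams equals the sum of the two "after" diagrams.

Thus a diagram in which an occurrence of $x$ is adjacent to $y$ is a signed sum of three others. We call this *moving that occurrence of $x$ around $y$*. The relations preserve the numbers of letters and of words.

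The *graph* of a diagram has the letters as vertices, and one directed edge $x\to y$ for each place where $y$ immediately follows $x$ in a word. Given a linear order on the letters, call an edge $x\to y$ *backward* if $x\ge y$. Let $\tau(T)$ be the least number of backward edges over all linear orders.

In the group of diagrams of either kind modulo 1T and 4T, let $\mathcal F_t$ be the subgroup generated by the diagrams with $\tau\le t$.

The next lemma is the construction described after Theorem 3.2 of [BT].

**Lemma 3.1.** *A nonempty chord diagram $D$ on the circle satisfies $b(D)\le\tau(D)$.*

*Proof.* Take an optimal order and assign increasing angles $\alpha_x\in(0,2\pi)$ to the letters. Choose a braiding that equals $\alpha_x$ at both ends of each chord $x$. Along the arc corresponding to an edge $x\to y$, let it increase by $\alpha_y-\alpha_x$ if $x<y$, and by $2\pi+\alpha_y-\alpha_x$ otherwise. Its degree is the number of backward edges. Lemma 2.1(2) then gives a singular closed braid with diagram $D$ and $\tau(D)$ strands. ∎

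The following lemma is due to Chmutov and Duzhin [CD]. We include a proof because we need it over $\mathbb Z$.

**Lemma 3.2.** *For $n\ge1$, the group $\mathcal A_n$ is generated by diagrams in which one chord crosses all the others.*

*Proof.* Use descending induction on the largest number $d$ of chords crossed by a single chord $c$ of $D$. Suppose $d<n-1$. Write $D=c\,A\,c\,B$, where $B$ contains both ends of some chord. Then $B$ is a shuffle of two words: the word $U$ formed by the $d$ letters that also occur in $A$, and the nonempty word $V$ formed by the remaining letters.

Suppose a letter $x$ of $V$ is adjacent in $B$ to a letter $y$ of $U$, and move $x$ around $y$. One term has $x$ and $y$ interchanged. In the other two terms, $c$ crosses $d+1$ chords. Hence, modulo diagrams covered by the induction, we may replace $B$ by any shuffle of $U$ and $V$.

If no two chords of $V$ cross, then $V$ contains two adjacent equal letters, and the shuffle $UV$ gives zero. Otherwise, choose a chord $x$ of $V$ that crosses another chord of $V$, and insert all of $U$ just after the first $x$. Now $x$ crosses at least $d+1$ chords, and the induction applies. ∎

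### 3.2. Removing letters

Let $X$ be a nonempty proper subset of the letters of a diagram $T$ of either kind. Let $T\setminus X$ be the string diagram obtained by deleting these letters, *breaking the words at the deleted positions*, and discarding empty pieces.

Say that $X$ has *cost at most $\kappa$* if some linear order on $X\cup\{*\}$ has the following property. When all letters outside $X$ are read as $*$, at most $\kappa$ of the edges having an end in $X$ are backward.

**Lemma 3.3.** *If $X$ has cost at most $\kappa$ and $T\setminus X\in\mathcal F_t$, then $T\in\mathcal F_{t+\kappa}$.*

*Proof.* Let $U$ be a string diagram with the same numbers of letters and words as $T\setminus X$. Form $\Phi(U)$ by substituting the words of $U$ for the corresponding pieces of $T$. Substitution takes 1T and 4T relations to relations of the same type. So $\Phi$ induces a homomorphism, and $\Phi(T\setminus X)=T$.

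The edges of $\Phi(U)$ are the edges of $U$ together with the edges having an end in $X$. The latter do not depend on $U$ once its letters are read as $*$. Replacing $*$ by an optimal order for $U$ gives $\tau(\Phi(U))\le\tau(U)+\kappa$. ∎

### 3.3. Combed diagrams

The *excess* of a string diagram $(w_0,\dots,w_k)$ with $n$ letters is $e=n-k$. The diagram is *combed* if $w_0$ contains every letter exactly once. We call $w_0$ the *spine*. If a letter occurs once on the spine, its other occurrence is its *foot*.

For a combed diagram,
$$e=\sum_{i\ge1}(|w_i|-1),$$
which is the number of edges off the spine.

**Proposition 3.4.** *A combed string diagram of excess $e$ lies in $\mathcal F_{\lceil e/2\rceil}$.*

*Proof.* If $e\le1$, ordering the letters along the spine gives $\tau\le e=\lceil e/2\rceil$. In general we use induction on the number of letters.

Let $T$ be combed with $e\ge2$. Call a string diagram with the same numbers of letters and words as $T$ *good* if it lies in $\mathcal F_{\lceil e/2\rceil}$. We must show that $T$ is good.

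An occurrence of a letter is *interior* if it is neither first nor last in its word. Call a letter *exposed* if one of its occurrences is interior and the other is at an end of a word of length at least two. We first prove the following criterion.

> **(∗)** Let $U$ have the same numbers of letters and words as $T$. If $q$ is exposed in $U$ and $U\setminus\{q\}$ is combed, then $U$ is good.

If the two occurrences of $q$ are adjacent, then $U=0$. Otherwise, $U\setminus\{q\}$ has one letter fewer and one word more than $U$, so its excess is $e-2$. By induction it lies in $\mathcal F_{\lceil e/2\rceil-1}$. The vertex $q$ meets exactly three edges, so it has just one incoming edge or just one outgoing edge. Placing $q$ before or after $*$, respectively, shows that $\{q\}$ has cost at most $1$. Lemma 3.3 now gives (∗).

**Case 1: some word other than the spine has length at least three.**

Let $q$ be the first letter on the spine whose foot is interior. Write the spine as $y_1\cdots y_l\,q\,W$. The foot of each $y_i$ is at an end of its word.

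Move the spine occurrence of $q$ around $y_l$. In the term where it stays on the spine, move it around $y_{l-1}$, and continue in this way. This expresses $T$ as a signed sum of

- the diagram with spine $q\,y_1\cdots y_l\,W$ and all feet unchanged, and
- diagrams with spine $y_1\cdots y_l\,W$ in which the moved occurrence, denoted $q^\bullet$, is adjacent to the foot of some $y_i$.

The first diagram is good by (∗).

In a diagram of the second kind, the original foot of $q$ is still interior, and removing $q$ leaves a combed diagram. If $q^\bullet$ is at an end of its word, (∗) applies.

Otherwise, that word begins with $y_i\,q^\bullet$ or ends with $q^\bullet y_i$, and there is a further letter on the other side of $q^\bullet$. Move this foot of $y_i$ around $q$. In each of the three resulting diagrams, the foot of $y_i$ lies on the other side of $q^\bullet$ or next to the original foot of $q$. So $q^\bullet$ is now at an end of a word of length at least two, the original foot of $q$ is still interior, and the spine is unchanged. All three diagrams are good by (∗). This settles Case 1.

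**Case 2: all words other than the spine have length at most two.**

Exactly $e$ of these words have length two. Call a letter *single* if its foot forms a word of length one. Let $p$ be the first letter of the spine.

Suppose the foot of $p$ is first in its word. Then $p$ has no incoming edge, so $\{p\}$ has cost $0$. The diagram $T\setminus\{p\}$ is combed, with excess at most $e$. Hence $T$ is good by induction and Lemma 3.3.

We may therefore assume that $w_1=qp$ for some letter $q$. Let $r$ be the first letter on the spine, other than $p$ and $q$, that is not single. It exists because $e\ge2$. Its foot lies in a two-letter word, say $w_2$, whose other letter comes after $r$ on the spine. Below, $H,H',H_0,H_1,H_2$ denote possibly empty words of single letters.

*Case 2a: $r$ precedes $q$ on the spine.* The spine is $p\,H\,r\,W$. Let $X$ consist of $p$, $r$ and the letters of $H$. Then $T\setminus X$ is combed, with excess $e-2$.

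The edges having an end in $X$ are the edge $*\to p$, the edges along $p\,H\,r\,*$, and one edge from $w_2$.

- If the edge from $w_2$ is $r\to *$, use the order $p,H,r,*$. Only $*\to p$ is backward.
- If it is $*\to r$, use the order $*,p,H,r$. Only the spine edge $r\to*$ is backward.

So $X$ has cost at most $1$, and $T$ is good by induction and Lemma 3.3.

*Case 2b: $q$ precedes $r$ on the spine.* The spine is $p\,H\,q\,H'\,r\,W$. Move the foot of $p$ around $q$. One term has $w_1=pq$, and it is good because the foot of $p$ is first in its word. In the other two terms, $q$ is single and the spine has the form

$$H_0\,p\,H_1\,p\,H_2\,r\,W.\tag{2}$$

If $H_2$ is nonempty, move its first letter around $p$. All three terms again have the form (2), with $H_2$ shorter and the other words unchanged. We may therefore assume that $H_2$ is empty.

Now move the second $p$ around $r$. In two of the terms it joins the word $w_2$. These terms are combed and have a word of length three, so they are good by Case 1.

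The third term $U$ has spine
$$H_0\,p\,H_1\,r\,p\,W .$$
Let $X$ consist of $p$, $r$ and the letters of $H_0$ and $H_1$. Then $U\setminus X$ is combed, with spine $W$ and excess $e-2$. The edges having an end in $X$ are those along $H_0\,p\,H_1\,r\,p\,*$, and one edge from $w_2$.

- If the edge from $w_2$ is $r\to *$, use the order $H_0,p,H_1,r,*$.
- If it is $*\to r$, use the order $H_0,p,H_1,*,r$.

In both cases only $r\to p$ is backward. So $X$ has cost at most $1$, and $U$ is good by induction and Lemma 3.3. ∎

*Proof of Theorem 2.* The empty diagram has braid index $1$, and $\mathcal A_1=0$. Let $n\ge2$. By Lemma 3.2, it suffices to consider $D=c\,w_0\,c\,w_1$, where each of the other $n-1$ letters occurs once in $w_0$ and once in $w_1$.

The diagram $D\setminus\{c\}=(w_0,w_1)$ is combed, with excess $n-2$. The set $\{c\}$ has cost at most $2$. Proposition 3.4 and Lemma 3.3 give
$$D\in\mathcal F_{\lceil (n-2)/2\rceil+2}=\mathcal F_{\lceil n/2\rceil+1}.$$
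Lemma 3.1 completes the proof. ∎

## 4. Invariants vanishing on closed braids: proof of Theorem 3

Normalize the HOMFLY–PT polynomial by $a^{-1}P_+-aP_-=zP_0$ and $P(\text{unknot})=1$. It is multiplicative under connected sum, and for a knot it lies in $\mathbb Z[a^{\pm2},z^2]$ [LM]. Let $p_K(s)\in\mathbb Z[s^{\pm1}]$ be its coefficient of $z^0$, where $s=a^2$.

The Morton–Franks–Williams inequality [M, FW] says that the $a$-span of $P$ is at most $2(d-1)$ for a closed $d$-braid. Here the span is the highest exponent minus the lowest. Hence $p_K$ has $s$-span at most $d-1$ if $K$ has braid index at most $d$.

Put $u=s-2+s^{-1}=(s-1)^2/s$. The integer Laurent polynomials invariant under $s\mapsto s^{-1}$ form the ring $\mathbb Z[u]$. We can therefore define integer-valued knot invariants $I_d$ by

$$h(K):=p_K(s)\,p_K(s^{-1})=\sum_{d\ge0}I_d(K)\,u^d .$$

Extend $p$, $h$ and $I_d$ linearly to $\mathcal K$, and hence to singular knots.

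**Vanishing.** The degree of $h(K)$ in $u$ is the span of $p_K$. Its leading coefficient is the product of the two extreme coefficients of $p_K$. In particular, $I_d$ vanishes on knots of braid index at most $d$.

**Nonvanishing.** The knots $3_1$, $4_1$ and $6_1$ have braid indices $2$, $3$ and $4$. Up to mirror image,
$$p_{3_1}=2s-s^2,\qquad p_{4_1}=s^{-1}-1+s,\qquad p_{6_1}=s^{-1}-s+s^2 .$$
Thus $I_1(3_1)=-2$.

For $d\ge2$, write $d=2k+3l$ with $k,l\ge0$. Let $K$ be the connected sum of $k$ copies of $4_1$ and $l$ copies of $6_1$. Then $K$ is a closed $(d+1)$-braid, and $p_K$ has span $d$ with both extreme coefficients equal to $1$. So $I_d(K)=1$, and $K$ has braid index exactly $d+1$.

**The order of $I_d$.** Put $\delta=(a^{-1}-a)/z$ and $R=\mathbb Z[a^{\pm1},z,\delta]$. The skein relation shows that $P_L\in R$ for every link $L$. It can be rewritten as
$$P_+-P_-=az\,(P_0-\delta P_-).$$
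By induction, the value of $P$ on a singular link with $j$ double points lies in $z^jR$. The coefficient of $z^0$ in any element of $z^jR$ is divisible by $(a^2-1)^j$. Therefore

$$p(\mathcal K_j)\subset(s-1)^j\,\mathbb Z[s^{\pm1}].\tag{3}$$

Let $f$ be a singular knot with set of double points $S$. For $A\subset S$, let $f_A^+$ and $f_A^-$ be obtained by keeping the double points in $A$ and resolving all the others positively or negatively, respectively. Apply the identity
$$x_+y_+-x_-y_-=(x_+-x_-)\,y_-+x_+\,(y_+-y_-)$$
at each double point. This gives the Leibniz formula

$$h(f)=\sum_{A\subset S}p_{f_A^+}(s)\;p_{f^-_{S\setminus A}}(s^{-1}).\tag{4}$$

By (3) and (4), $h(f)$ vanishes to order at least $|S|$ at $s=1$. Since $u$ vanishes there to order exactly two, $I_d(f)=0$ whenever $|S|>2d$. Thus $I_d$ has order at most $2d$.

**The order modulo 2.** Suppose $|S|=2d$. For $A\subset S$, define the integer
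$$\omega(A)=\left.\frac{p_{f_A^\pm}(s)}{(s-1)^{|A|}}\right|_{s=1}.$$
It does not depend on the sign, by (3), because $[f_A^+]-[f_A^-]\in\mathcal K_{|A|+1}$.

We have $I_i(f)=0$ for $i<d$. Dividing (4) by $(s-1)^{2d}$ and setting $s=1$ therefore gives
$$I_d(f)=\sum_{A\subset S}(-1)^{|S\setminus A|}\,\omega(A)\,\omega(S\setminus A).$$
Since $|S|$ is even, the terms indexed by $A$ and $S\setminus A$ are equal. These two subsets are distinct because $S$ is nonempty. Hence $I_d(f)$ is even, and $I_d \bmod 2$ has order at most $2d-1$. ∎

## 5. Proofs of the Main Theorem and the Corollary

*Main Theorem (a).* Suppose first that $m=b$. Then $K\in\mathcal K^b_0$. Applying Theorem 1 for $j=0,1,\dots,n$ in turn gives

$$K\equiv\sum_{|D|\le n,\ b(D)\le m}c_D\,[K_D]\pmod{\mathcal K_{n+1}}\tag{5}$$

with integers $c_D$.

Suppose instead that $m=\lceil n/2\rceil+1$. By Theorem 2 and the surjection (1), for each $j\le n$ the group $\mathcal K_j/\mathcal K_{j+1}$ is generated by the classes $[K_D]$ with $|D|=j$ and $b(D)\le m$. So (5) holds for every knot $K$.

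In either case, apply $v$ to (5).

*Main Theorem (b).* If $m=1$, there are no diagrams of braid index at most $m-1$, and a nonzero constant invariant is a counterexample. If $m=2$, take $v=I_1$, which has order at most $2\le n$. If $m\ge3$, take $v=I_{m-1}\bmod 2$, which has order at most
$$2m-3\le2\lceil n/2\rceil-1\le n.$$

In the last two cases, $v$ vanishes on all knots of braid index at most $m-1$. Since the table is minimal, $v(K_D)=0$ whenever $b(D)\le m-1$. But by Theorem 3, $v$ is nonzero on some knot of braid index $m\le b$. ∎

*Corollary.* Put $m=\lceil n/2\rceil+1$. Then (5) holds for every knot, and each $[K_D]$ in it is an integer combination of closed braids with at most $m$ strands. So these closed braids determine every invariant of order at most $n$. The invariant used in part (b) is nonzero, has order at most $n$, and vanishes on all knots of smaller braid index. ∎

**Remark on rational coefficients.** The integer-valued invariant $I_{m-1}$ shows that the Main Theorem is also optimal for rational invariants whenever $2m-2\le n$. The only case this leaves is $n$ odd and $b>(n+1)/2$, where our proof of optimality uses coefficients in $\mathbb Z/2$. For rational invariants in that case, $I_{m-2}$ shows that the best bound is $m$ or $m-1$. We do not decide which.

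**Remark on orientation.** The motivation of [BT] was to decide whether finite-type invariants detect the orientation of a knot. Our results do not settle that problem; see [K] for recent progress on it.
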